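\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Spreading speed for the competition model: a short proof]{A short proof of the spreading speed theorem for the diffusive competition model with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Wang and Zhou proved that a superior competitor, spreading through a free boundary into the habitat of a native species, has an asymptotic speed given by a semi-wave. We give a short, self-contained proof. The semi-wave and its speed are found together by one application of Schauder's theorem. One explicit perturbation of the semi-wave then gives its uniqueness and both bounds on the free boundary. No traveling wave theory and no asymptotic expansions are needed. We also recover the whole family of semi-waves and its relation to the minimal traveling wave speed.
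\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the theorem of Du, Wang and Zhou \cite{DWZ} on the speed of an invasion in the presence of a native competitor. After scaling, their model is the following radially symmetric problem in $\R^N$, $N\ge1$:
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t-d\Delta u=f(u,v):=ru(1-u-bv), & t>0,\ 0\le\rho<h(t),\\[1mm]
v_t-\Delta v=g(u,v):=v(1-v-au), & t>0,\ \rho\ge0,\\[1mm]
u_\rho(t,0)=v_\rho(t,0)=0,\quad u(t,\rho)=0, & t>0,\ \rho\ge h(t),\\[1mm]
h'(t)=-\mu u_\rho(t,h(t)), & t>0,\\[1mm]
h(0)=h_0,\quad u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0. &
\end{array}\right.
\end{equation}
Here $\rho=|x|$, $\Delta=\partial_\rho^2+\frac{N-1}{\rho}\partial_\rho$, the constants $a,b,d,r,\mu,h_0$ are positive, and
\[
\begin{array}{l}
u_0\in C^2([0,h_0]),\quad u_0'(0)=u_0(h_0)=0,\quad u_0>0\mbox{ in }[0,h_0),\\[1mm]
v_0\in C^2([0,\infty))\cap L^\infty(0,\infty),\quad v_0'(0)=0,\quad v_0\ge0,\quad v_0\not\equiv0.
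\end{array}
\]
The invader $u$ occupies the ball of radius $h(t)$, and the native species $v$ lives in the whole space. Throughout the paper the invader is the superior competitor:
\[
a>1>b.
\]

The model is due to Du and Lin \cite{DLin1}. By Theorems 2.1 and 2.5 there, \eqref{P} has a unique solution, which is classical, bounded and defined for all $t>0$. Moreover, $h\in C^1$, and for $t>0$ we have $h'>0$, $u(t,\cdot)\in C^1([0,h(t)])$, $u>0$ in $[0,h(t))$ and $v>0$. These are the only facts about \eqref{P} that we take from the literature. Du and Lin also showed that either $h$ stays bounded and $u$ dies out, or \emph{spreading of $u$} happens, meaning that
\[
h(t)\to\infty,\quad (u,v)(t,\cdot)\to(1,0)\ \mbox{ locally uniformly in $[0,\infty)$, \ as }t\to\infty.
\]

For a single species the spreading speed was found in \cite{DLin,DG}. For \eqref{P} it was found in \cite{DWZ}, and the approach of that paper was adapted to weak competition in \cite{WND}. Recent work on shifting climates \cite{DLN} builds on the semi-waves of \cite{DWZ}. The result we prove is the main theorem of \cite{DWZ}.

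\begin{theo}\label{main}
Assume that $a>1>b$, that $\liminf_{\rho\to\infty}v_0(\rho)>0$, and that spreading of $u$ happens. Then
\[
\lim_{t\to\infty}\frac{h(t)}{t}=s_\mu,
\]
where $s_\mu>0$ does not depend on the initial data. The function $\mu\mapsto s_\mu$ is strictly increasing, and $s_\infty:=\lim_{\mu\to\infty}s_\mu\le2\sqrt{rd}$.
\end{theo}

To describe $s_\mu$ and $s_\infty$ (the latter is written $s_0$ in \cite{DWZ}) we need two kinds of waves. A \emph{traveling wave} with speed $s\in\R$ is a solution of
\begin{equation}\label{TW}
\left\{
\begin{array}{l}
s\Psi'-d\Psi''=f(\Psi,\Phi),\quad s\Phi'-\Phi''=g(\Psi,\Phi),\quad \Psi'>0>\Phi'\quad\mbox{in }\R,\\[1mm]
(\Psi,\Phi)(-\infty)=(0,1),\quad(\Psi,\Phi)(+\infty)=(1,0).
\end{array}\right.
\end{equation}
Kan-on \cite{Kan} showed that such waves exist exactly when $s$ is at least a certain minimal speed; we shall not use his result. A \emph{semi-wave} with speed $s\ge0$ is a solution $(\psi,\vp)\in[C(\R)\cap C^2([0,\infty))]\times C^2(\R)$ of
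\begin{equation}\label{SW}
\left\{
\begin{array}{l}
s\psi'-d\psi''=f(\psi,\vp)\ \mbox{ in }(0,\infty),\quad s\vp'-\vp''=g(\psi,\vp)\ \mbox{ in }\R,\\[1mm]
\psi=0\mbox{ in }(-\infty,0],\quad\psi'>0\mbox{ in }[0,\infty),\quad\vp'<0\mbox{ in }\R,\\[1mm]
\vp(-\infty)=1,\quad(\psi,\vp)(+\infty)=(1,0).
\end{array}\right.
\end{equation}
Our lemmas also yield the other theorem of \cite{DWZ} (Theorem 1.3 there).

\begin{theo}\label{semi}
Assume that $a>1>b$. Then $s_\infty$ is the least speed for which \eqref{TW} has a solution. Problem \eqref{SW} has exactly one solution $(\psi_s,\vp_s)$ for $0\le s<s_\infty$, and none for $s\ge s_\infty$. In addition:
\begin{itemize}
\item[(i)] If $0\le s_1<s_2<s_\infty$, then $\psi_{s_1}'(0)>\psi_{s_2}'(0)$, $\psi_{s_1}>\psi_{s_2}$ in $(0,\infty)$, and $\vp_{s_1}<\vp_{s_2}$ in $\R$.
\item[(ii)] In $C^2_{loc}([0,\infty))\times C^2_{loc}(\R)$, the pair $(\psi_s,\vp_s)$ depends continuously on $s$ and tends to $(0,1)$ as $s\to s_\infty$.
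\item[(iii)] For $\mu>0$, the speed $s_\mu$ is the only root of $s=\mu\psi_s'(0)$.
\end{itemize}
\end{theo}

The proof in \cite{DWZ}, the only one we know of, first constructs semi-waves for all speeds below Kan-on's minimal speed. For this it builds comparison functions from the minimal traveling wave and its precise decay rate. Uniqueness and nonexistence rest on asymptotic expansions at $+\infty$. The bounds on $h$ use semi-waves of two perturbed systems, one of which has to be modified further.

Two observations let us omit all of this. First, we prescribe $\mu$ instead of $s$ and build the relation $s=\mu\psi'(0)$ into a fixed point map. This relation keeps $\psi$ away from zero: if $s$ is small there is an explicit subsolution, and if $s$ is not small then neither is $\psi'(0)$. So the range of admissible speeds need not be known in advance. Second, $u$ vanishes identically ahead of the front, so both end states of a semi-wave are stable. Concretely, the pair
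\[
\big((1+\delta)\psi,\ \vp-\delta\big)
\]
is, outside a fixed bounded interval, a strict supersolution for small $\delta>0$ and a strict subsolution for small $\delta<0$. This one fact replaces both the expansions and the perturbed systems.

The underlying techniques are classical. Schauder's theorem was applied to wave profiles of a given speed by Ma \cite{Ma}, and to semi-waves of a given speed in \cite{WND}. Treating the speed as an unknown of a fixed point problem is familiar from \cite{BNS}. Our perturbation is a time-independent version of that of Fife and McLeod \cite{FM}, with a constant factor on $\psi$ in the spirit of the scalar argument in \cite{DMZ}. The sliding method \cite{BN} is used in \cite{DWZ} as well, and traveling waves are obtained as limits of shifted half-line profiles in, for example, \cite{DLZ}.

Section 2 treats the semi-waves and ends with the proof of Theorem \ref{semi}. Section 3 proves Theorem \ref{main}, using only Lemmas \ref{lem-mono}--\ref{lem-smu}.

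\section{Semi-wave solutions}

Put $K:=2r+a+1$ and
\[
\begin{array}{ll}
F(u,v):=f(u,v)+Ku,&\quad \cL_sw:=sw'-dw''+Kw,\\[1mm]
G(u,v):=g(u,v)+Kv,&\quad \cM_sw:=sw'-w''+Kw.
\end{array}
\]
On $[0,1]^2$ we have $F_u,G_v\ge0\ge F_v,G_u$ and $0\le F,G\le K$. The differential equations in \eqref{SW} read $\cL_s\psi=F(\psi,\vp)$ and $\cM_s\vp=G(\psi,\vp)$. Both operators obey the weak and strong maximum principles for bounded $W^{2,\infty}_{loc}$ functions on a half-line or on $\R$. For bounded $s$, solutions with values in $[0,1]$ have uniformly bounded first and second derivatives. Hence any sequence of them has a subsequence converging in $C^2_{loc}$ to a solution.

\begin{lem}\label{lem-mono}
Let $\psi,\vp:\R\to[0,1]$ be continuous and not identically zero, with $\psi$ nondecreasing and $\vp$ nonincreasing, and let $s\ge0$. If they satisfy the differential equations in \eqref{SW} and $\psi=0$ in $(-\infty,0]$, they form a semi-wave. If they satisfy both equations on $\R$, they form a traveling wave.
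\end{lem}

\begin{proof}
Passing to the limit in translates, we see that the limits of $(\psi,\vp)$ at $\pm\infty$ are common zeros of $f$ and $g$. As $a>1>b$, no positive pair satisfies $u+bv=1=au+v$, so the only such zeros in $[0,1]^2$ are $(0,0)$, $(1,0)$ and $(0,1)$. Since $\psi(+\infty)>0$ and $\vp(-\infty)>0$, the limits are the required ones. Differentiating the equations gives $\cL_s\psi'\ge0$ and $\cM_s(-\vp')\ge0$ a.e., so $\psi'>0$ and $\vp'<0$ where the respective equations hold. In the first case, Hopf's lemma applied to $\cL_s\psi\ge0$ gives $\psi'(0)>0$.
\end{proof}

\begin{lem}[Existence]\label{lem-exist}
For every $\mu\ge0$ there is a semi-wave whose speed satisfies $s=\mu\psi'(0)$.
\end{lem}

\begin{proof}
Fix $k>0$ with $dk^2\le r(1-b)/2$ and $k^2\le1/2$. Let $\chi(\xi):=1-\cos k\xi$ on $[0,\pi/k]$, extended by $0$ to the left and by $2$ to the right, and let $\check\chi(\xi):=\chi(-\xi)$. Then $\chi\in C^{1,1}(\R)$ and, almost everywhere,
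\begin{equation}\label{chi}
s\chi'-d\chi''\le dk^2\chi\ \ (0\le s\le dk),\qquad s\check\chi'-\check\chi''\le k^2\check\chi\ \ (s\ge0).
\end{equation}
For $0<\epsilon\le(1-b)/4$, to be fixed below, let $X$ be the set of $(\psi,\vp)\in C(\R)^2$ such that $\psi$ is nondecreasing, $\vp$ is nonincreasing, and
\[
\psi=0\mbox{ in }(-\infty,0],\qquad\epsilon\chi\le\psi\le1,\qquad\epsilon\check\chi\le\vp\le1.
\]
This set is nonempty, convex, and closed under locally uniform convergence.

{\bf Step 1.} \emph{The map.} For $(\psi,\vp)\in X$ and $s\ge0$, let $P$ and $Q$ be the unique bounded solutions of
\begin{equation}\label{lin}
\cL_sP=F(\psi,\vp)\mbox{ in }(0,\infty),\quad P(0)=0,\qquad\cM_sQ=G(\psi,\vp)\mbox{ in }\R,
\end{equation}
and set $P=0$ in $(-\infty,0)$. The maximum principle gives $0\le P,Q\le1$. The two right-hand sides are respectively nondecreasing and nonincreasing in $\xi$, so comparison with translates shows that $P$ is nondecreasing and $Q$ is nonincreasing.

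Let $\lambda(s):=(s+\sqrt{s^2+4dK})/(2d)$. Multiplying the first equation by $e^{-\lambda(s)\xi}$ and integrating by parts, we find
\[
P'(0)=\frac1d\int_0^\infty e^{-\lambda(s)\xi}F(\psi,\vp)\,d\xi.
\]
This is a continuous nonincreasing function of $s$ with values in $[0,\sqrt{K/d}\,]$. Hence there is exactly one $s\ge0$ with
\begin{equation}\label{stefan}
s=\mu P'(0),
\end{equation}
and $s\le\mu\sqrt{K/d}$. With this choice of $s$, define $\mathcal T(\psi,\vp):=(P,Q)$.

{\bf Step 2.} \emph{$\mathcal T(X)\subset X$ if $\epsilon$ is small.} Only the lower bounds remain to be checked. Since $\psi\check\chi\equiv0$ and $\epsilon\check\chi\le1/2$, \eqref{chi} gives
\[
\cM_sQ\ge G(\psi,\epsilon\check\chi)=(K+1-\epsilon\check\chi)\epsilon\check\chi\ge\cM_s(\epsilon\check\chi),
\]
so $Q\ge\epsilon\check\chi$. If $s\le dk$, then in the same way
\[
\cL_sP\ge F(\epsilon\chi,1)=\big[K+r(1-b-\epsilon\chi)\big]\epsilon\chi\ge\cL_s(\epsilon\chi),
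\]
so $P\ge\epsilon\chi$. If $s>dk$, then $\mu>0$ and $P'(0)>\alpha:=dk/\mu$ by \eqref{stefan}. Also $dP''=sP'+KP-F\ge-K$ and $P'\ge0$. Therefore
\[
P(\xi)\ge\frac\alpha2\min\Big\{\xi,\frac{\alpha d}{K}\Big\}\qquad(\xi\ge0).
\]
As $\chi(\xi)\le\min\{k\xi,2\}$, we again have $P\ge\epsilon\chi$, provided that $\epsilon\le\alpha/(2k)$ and $\epsilon\le\alpha^2d/(4K)$. These conditions do not involve $(\psi,\vp)$.

{\bf Step 3.} \emph{The fixed point.} Since $s$ is bounded, \eqref{lin} bounds $(P,Q)$ in $C^2([0,\infty))\times C^2(\R)$, so $\mathcal T(X)$ is relatively compact. If $(\psi_n,\vp_n)\to(\psi,\vp)$ in $X$, every subsequential limit of the corresponding $(s_n,P_n,Q_n)$ solves \eqref{lin} and \eqref{stefan}. That system has only one bounded solution, so $\mathcal T$ is continuous. The Schauder--Tychonoff theorem gives a fixed point, which is a semi-wave by Lemma \ref{lem-mono}.
\end{proof}

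The next computation is used in both sections. Given a semi-wave $(\psi,\vp)$ with speed $s$, fix $L>0$ such that
\[
\psi(L)>\max\{b,1/a\},\qquad\vp(-L)>3/4.
\]

\begin{lem}[Perturbation]\label{lem-pert}
Let $-1<\delta\le1/2$, $U:=(1+\delta)\psi$ and $V:=\vp-\delta$. For every $c\in\R$,
\begin{align}
cU'-dU''-f(U,V)&=(c-s)U'+\delta A\quad\mbox{in }(0,\infty),\label{idU}\\
cV'-V''-g(U,V)&=(c-s)V'-\delta B\quad\mbox{in }\R,\label{idV}
\end{align}
where $A:=rU(\psi-b)$ and $B:=\vp+(a\psi-1)(1-V)$. Moreover, $A>0$ in $[L,\infty)$, and $B>0$ in $(-\infty,-L]$ and at every point of $[L,\infty)$ where $V\le1$.
\end{lem}

\begin{proof}
Expanding the products gives $f(U,V)=(1+\delta)f(\psi,\vp)-\delta A$ and $g(U,V)=g(\psi,\vp)+\delta B$, which proves the identities. The signs in $[L,\infty)$ follow from $\psi>\max\{b,1/a\}$. In $(-\infty,-L]$ we have $\psi=0$, so $B=2\vp-1-\delta>0$.
\end{proof}

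\begin{lem}[Comparison]\label{lem-comp}
Let $(\psi,\vp)$ be a semi-wave with speed $s$, and let $(\Psi,\Phi)$ be a semi-wave or a traveling wave with speed $c\le s$. Then $\Psi\ge\psi$ and $\Phi\le\vp$ in $\R$.
\end{lem}

\begin{proof}
For $\tau\ge0$ write $(\Psi^\tau,\Phi^\tau):=(\Psi,\Phi)(\cdot+\tau)$, and consider the inequalities
\begin{equation}\label{order}
\Psi^\tau\ge\psi,\qquad\Phi^\tau\le\vp.
\end{equation}

{\bf Step 1.} \emph{If \eqref{order} holds in $[-L,L]$, it holds in $\R$.} Otherwise
\[
\eta:=\max\Big\{\sup_{[L,\infty)}\Big(1-\frac{\Psi^\tau}{\psi}\Big),\ \sup_{\R}\,(\Phi^\tau-\vp)\Big\}>0.
\]
Both functions tend to $0$ at infinity, so $\eta$ is attained at some $\xi_0$ with $|\xi_0|>L$, and $\eta<1$. Take $\delta=-\eta$ in Lemma \ref{lem-pert}. Then $U\le\Psi^\tau$ and $V\ge\Phi^\tau$ in $\R$, and one of these is an equality at $\xi_0$.

If $\xi_0>L$ and $U(\xi_0)=\Psi^\tau(\xi_0)$, then at this point
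\[
cU'-dU''\ge f(\Psi^\tau,\Phi^\tau)\ge f(U,V),
\]
whereas the right side of \eqref{idU} is negative. If $V(\xi_0)=\Phi^\tau(\xi_0)$, then at this point $V<1$ and
\[
cV'-V''\le g(\Psi^\tau,\Phi^\tau)\le g(U,V),
\]
whereas the right side of \eqref{idV} is positive. Both cases are impossible.

{\bf Step 2.} \emph{Sliding.} For large $\tau$, \eqref{order} holds in $[-L,L]$. Let $\tau\ge0$ be the least value for which it does. By Step 1, $p:=\Psi^\tau-\psi$ and $q:=\vp-\Phi^\tau$ are nonnegative in $\R$. The monotonicity of $F$ and $G$ then gives
\begin{equation}\label{pq}
\cL_cp\ge(s-c)\psi'\ge0\ \mbox{ in }(0,\infty),\qquad\cM_cq\ge a\vp p\ge0\ \mbox{ in }\R.
\end{equation}
Suppose $\tau>0$. Then $p(0)=\Psi(\tau)>0$, and the strong maximum principle gives first $p>0$ in $[0,\infty)$ and then $q>0$ in $\R$. The first inequality in \eqref{order} is automatic for $\xi\le0$, so by continuity \eqref{order} holds in $[-L,L]$ for a slightly smaller $\tau$. This is a contradiction, and hence $\tau=0$.
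\end{proof}

\begin{lem}\label{lem-smu}
For each $\mu\ge0$, the semi-wave in Lemma \ref{lem-exist} and its speed $s_\mu$ are unique. The speed is strictly increasing in $\mu$, and $0<s_\mu<2\sqrt{rd}$ for $\mu>0$.
\end{lem}

\begin{proof}
Let $(s_i,\psi_i,\vp_i)$ correspond to $\mu_i$, $i=1,2$, and suppose that $\mu_1\le\mu_2$ and $s_1\ge s_2$. Lemma \ref{lem-comp} gives $\psi_1\le\psi_2$, so
\[
s_1=\mu_1\psi_1'(0)\le\mu_2\psi_2'(0)=s_2.
\]
Thus $s_1=s_2$ and $\mu_1=\mu_2$, and Lemma \ref{lem-comp}, applied in both directions, shows that the two semi-waves coincide. This proves uniqueness and strict monotonicity. For $\mu>0$, $s_\mu=\mu\psi'(0)>0$. Finally, the bounded function $y:=e^{-s\xi/(2d)}\psi$ satisfies $y(0)=0<y'(0)$ and
\[
dy''=\Big[\frac{s^2}{4d}-r(1-\psi-b\vp)\Big]y\quad\mbox{in }(0,\infty).
\]
If $s\ge2\sqrt{rd}$, it is convex and hence unbounded, which is absurd.
\end{proof}

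We now have everything needed for Theorem \ref{main}. The rest of this section is not used in Section 3.

\begin{proof}[Proof of Theorem \ref{semi}]
Let $(\psi^\mu,\vp^\mu)$ be the semi-wave with speed $s_\mu$. By Lemma \ref{lem-comp}, $\psi^\mu\ge\psi^m$ and $\vp^\mu\ge\vp^0$ for $0\le\mu\le m$. Hence, if $\mu_n\to\mu<\infty$, Lemma \ref{lem-mono} shows that every subsequential limit of $(s_{\mu_n},\psi^{\mu_n},\vp^{\mu_n})$ is a semi-wave with $s=\mu\psi'(0)$. By uniqueness, $(s_\mu,\psi^\mu,\vp^\mu)$ is continuous in $\mu$, and $\mu\mapsto s_\mu$ is a homeomorphism of $[0,\infty)$ onto $[0,s_\infty)$. Every semi-wave belongs to this family, with $\mu=s/\psi'(0)$. This proves the assertions on the solvability of \eqref{SW}, the continuity in (ii), and (iii). Part (i) follows from \eqref{pq} with $\tau=0$ and $c=s_1<s=s_2$, by the strong maximum principle and Hopf's lemma.

To let $\mu\to\infty$, we use the following remark. A nonincreasing solution $\vp:\R\to[0,1]$ of $s_\infty\vp'-\vp''=\vp(1-\vp)$ is concave and bounded, so it is identically $0$ or $1$.

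Since $(\psi^\mu)'(0)=s_\mu/\mu\to0$, every subsequential limit $(\psi,\vp)$ of $(\psi^\mu,\vp^\mu)$ has $\psi(0)=\psi'(0)=0$, and so $\psi\equiv0$. As $\vp\ge\vp^0>0$, the remark gives $\vp\equiv1$. This completes (ii). It also shows that the point $\xi_\mu$ where $\vp^\mu=1/2$ tends to $+\infty$. Along a sequence, $(\psi^\mu,\vp^\mu)(\cdot+\xi_\mu)$ therefore converges to a monotone solution $(\Psi,\Phi)$ of both equations on $\R$, with speed $s_\infty$ and $\Phi(0)=1/2$. By the remark $\Psi\not\equiv0$, so this is a traveling wave by Lemma \ref{lem-mono}.

Lastly, suppose that $(\Psi,\Phi)$ is a traveling wave with speed $c<s_\infty$, and take a semi-wave $(\psi,\vp)$ with speed at least $c$. Lemma \ref{lem-comp} applies to every translate of $(\Psi,\Phi)$, so $\Psi(\xi)\ge\psi(1)>0$ for all $\xi$. This contradicts $\Psi(-\infty)=0$.
\end{proof}

\section{Spreading speed}

In this section $(u,v,h)$ is a solution as in Theorem \ref{main}, and $(\psi,\vp)$ is the semi-wave with speed $s=s_\mu$. We begin with two rough bounds. Let $w$ solve $w'=w(1-w)$ with $0<w(0)<\min\{1,\liminf_{\rho\to\infty}v_0(\rho)\}$, so that $w(t)$ increases to $1$.

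\begin{lem}\label{lem-rough}
{\rm(a)} $\limsup_{t\to\infty}\sup_{\rho\ge0}\max\{u,v\}\le1$.

{\rm(b)} For every $T>0$ there is $M>0$ such that $v(t,\rho)\ge w(t)-e^{2t+M-\rho}$ for $0\le t\le T$ and $\rho\ge M$.
\end{lem}

\begin{proof}
Part (a) follows by comparing $u$ and $v$ with solutions of logistic ODEs. For (b), take $M\ge h(T)$ with $v_0\ge w(0)$ in $[M,\infty)$. In $(0,T]\times(M,\infty)$ we have $u=0$, so $y:=w-v$ and $z:=e^{2t+M-\rho}$ satisfy
\[
y_t-\Delta y=(1-w-v)y,\qquad z_t-\Delta z\ge z\ge(1-w-v)z.
\]
Both are bounded, and $y\le z$ for $t=0$ and for $\rho=M$. Hence $y\le z$.
\end{proof}

Fix $c>0$ with $c\ne s$, let $\sigma\in\{1,-1\}$ be the sign of $c-s$, and choose $R>0$ with $\max\{d,1\}(N-1)/R\le|c-s|/2$. For a function $H(t)$ with $H'\equiv c$, and $U,V$ as in Lemma \ref{lem-pert}, set
\[
\tilde u(t,\rho):=U(H(t)-\rho),\qquad\tilde v(t,\rho):=V(H(t)-\rho).
\]

\begin{lem}\label{lem-barrier}
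There is $\delta$ with $0<\sigma\delta\le1/2$ such that, for every such $H$,
\[
\begin{array}{ll}
\sigma\big[\tilde u_t-d\Delta\tilde u-f(\tilde u,\tilde v)\big]>0&\mbox{for }R\le\rho<H(t),\\[1mm]
\sigma\big[\tilde v_t-\Delta\tilde v-g(\tilde u,\tilde v)\big]<0&\mbox{for }\rho\ge R,\\[1mm]
\sigma\big[H'+\mu\tilde u_\rho\big]>0&\mbox{for }\rho=H(t).
\end{array}
\]
\end{lem}

\begin{proof}
By \eqref{idU}, \eqref{idV} and $s=\mu\psi'(0)$, the three brackets equal
\[
\Big(c-s+d\,\frac{N-1}{\rho}\Big)U'+\delta A,\qquad\Big(c-s+\frac{N-1}{\rho}\Big)V'-\delta B,\qquad c-s-\delta s,
\]
evaluated at $\xi=H(t)-\rho$. The coefficients of $U'$ and $V'$ have sign $\sigma$ and modulus at least $|c-s|/2$. If $|\delta|\le1-\vp(L)$, then $V\le1$ in $[L,\infty)$, and Lemma \ref{lem-pert} shows that for $|\xi|\ge L$ every term in the first two expressions has the required sign. On the other hand, $\psi'$ has a positive minimum on $[0,L]$, $-\vp'$ has one on $[-L,L]$, and $A,B$ are bounded independently of $\delta$. So for small $|\delta|$ the first terms dominate when $|\xi|\le L$, and $c-s-\delta s$ has sign $\sigma$.
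\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ as in Lemma \ref{lem-barrier}. We shall find $T$ and $H$ such that, for all $t\ge T$,
\begin{equation}\label{strict}
\left\{
\begin{array}{ll}
\sigma(H-h)>0,&\\[1mm]
\sigma(\tilde u-u)>0&\mbox{for }0\le\rho\le\min\{h(t),H(t)\},\\[1mm]
\sigma(v-\tilde v)>0&\mbox{for }\rho\ge0.
\end{array}\right.
\end{equation}
This gives $\limsup h(t)/t\le c$ for every $c>s_\mu$, and $\liminf h(t)/t\ge c$ for every $c\in(0,s_\mu)$. Together with Lemma \ref{lem-smu}, it proves the theorem.

{\bf Step 1.} \emph{We choose $T$ and $H$, with $h(T),H(T)>R$, so that:}
\begin{itemize}
\item[(a)] \eqref{strict} holds at $t=T$;
\item[(b)] its last two inequalities hold for $\rho\le R$ and all $t\ge T$;
\item[(c)] for each $T'>T$, its last inequality holds in $[T,T']\times[M',\infty)$ for some $M'$.
\end{itemize}

Let $c>s$, so that $\delta>0$. Take $T$ with $h(T)>R$ such that $u<1+\delta/2$ and $w>1-\delta/2$ for $t\ge T$. We always have $\tilde v<1-\delta$. So Lemma \ref{lem-rough}(b) gives (c), and also some $M>h(T)$ with $v(T,\cdot)>1-\delta$ in $[M,\infty)$. Now take $H(T)>M$ so large that
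\[
U(H(T)-M)>1+\delta/2,\qquad V(H(T)-M)<0.
\]
Then $\tilde u>u$ and $\tilde v<0<v$ for $\rho\le M$ and $t\ge T$. Thus (a) and (b) hold.

Let $c<s$, so that $\delta<0$. Take $M>R+1$ with $V(R+1-M)>1+|\delta|/2$. By Lemma \ref{lem-rough}(a) and the spreading of $u$, there is $T$ such that $h(T)>M$ and, for $t\ge T$,
\[
v<1+|\delta|/2\ \mbox{ in }[0,\infty),\qquad u>1-|\delta|\ \mbox{ and }\ v<|\delta|\ \mbox{ in }[0,M].
\]
Set $H(T):=R+1$. We always have $\tilde u<1-|\delta|$ and $\tilde v>|\delta|$, and $\tilde v>1+|\delta|/2$ for $\rho\ge M+c(t-T)$. This gives (a), (b) and (c).

{\bf Step 2.} \emph{\eqref{strict} holds for all $t\ge T$.} We write the argument for $\sigma=1$. For $\sigma=-1$, exchange the roles of $(u,v,h)$ and $(\tilde u,\tilde v,H)$ in the comparisons, so that the inequalities between them are reversed.

If the claim fails, then by (a), (c) and continuity there is a first time $t_1>T$ at which \eqref{strict} fails. For $T\le t\le t_1$ we have $h\le H$, and $u\le\tilde u$, $v\ge\tilde v$ in $[0,\infty)$. At $t=t_1$ one of three cases occurs.

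If $H=h$, then $H'\le h'$. Also $\tilde u-u\ge0$ vanishes at $\rho=h$, so $\tilde u_\rho\le u_\rho$ there. Hence $H'\le-\mu u_\rho\le-\mu\tilde u_\rho$.

If $H>h$ and $\tilde u=u$ at some $\rho_1\le h$, then $R<\rho_1<h$, by (b) and because $\tilde u>0=u$ at $\rho=h$. At this point $(\tilde u-u)_t\le0\le\Delta(\tilde u-u)$, so
\[
\tilde u_t-d\Delta\tilde u\le f(u,v)\le f(\tilde u,\tilde v).
\]

If $\tilde v=v$ at some $\rho_1$, then $\rho_1>R$ by (b). At this point $\tilde v=v>0$ and $(v-\tilde v)_t\le0\le\Delta(v-\tilde v)$, so
\[
\tilde v_t-\Delta\tilde v\ge g(u,v)\ge g(\tilde u,\tilde v).
\]

Each case contradicts Lemma \ref{lem-barrier}. This proves \eqref{strict}, and with it the theorem.
\end{proof}

\end{document}
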